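\documentclass[12pt]{article}
\usepackage{amssymb}

\def\cc{{\mathfrak c}}
\def\bb{{\mathfrak b}}
\def\poset{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\om{\omega}
\def\sq{\subseteq}
\def\res{\upharpoonright}
\def\forces{\Vdash}
\def\cat{{}^\frown}
\def\cf{{\rm cf}}
\def\la{\langle}
\def\ra{\rangle}
\def\Sg#1{{\bf\Sigma}^0_{#1}}
\def\Pg#1{{\bf\Pi}^0_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\begin{center}
{\large On the $\sigma$-algebra generated by rectangles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

\begin{quote}
We construct a model of ZFC in which every subset of the plane lies in the
$\sigma$-algebra generated by the abstract rectangles, although
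$2^\om=\om_2<2^{\om_1}$. In fact $2^{\om_1}$ can take any value not excluded
by a theorem of Rothberger. This settles a problem of Miller.

The same method gives a model in which exactly $\om$ steps are needed to
generate all subsets of $\om_2\times\om_2$ from rectangles, and in which
there is a $Q_\om$-set of size $\om_1$. This settles two more of his
problems.
\end{quote}

Call $E\sq I\times I$ {\em $\Sg\alpha$ over rectangles} iff there are maps
$g,h:I\to 2^\om$ and a $\Sg\alpha$ set $B\sq 2^\om\times 2^\om$ such that
$$(i,j)\in E \mbox{ iff } (g(i),h(j))\in B.$$
These classes are the levels of the $\sigma$-algebra generated by all
products $X\times Y$ with $X,Y\sq I$. (Let $g$ and $h$ record membership in
the sides of countably many rectangles.) Let RP be the statement that for
$I=2^\om$ this $\sigma$-algebra contains every set.

RP follows from CH (Rao \cite{rao}, Kunen \cite{kunen}) and from Martin's
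Axiom, and it is consistently false \cite{kunen}. By Rothberger \cite{roth}
it fails if $2^\om=\om_2$ and $2^{\om_1}=\aleph_{\om_2}$; see \cite{rect}.
To our knowledge all earlier models of RP satisfy $2^{<\cc}=\cc$. Miller
asked whether RP and $2^\om=\om_2$ imply $2^{\om_1}=\om_2$ (see
\cite{borhier} and section 7 of \cite{prob}). The answer is no.

\begin{theorem}\label{main}
Assume GCH. Let $2\leq n<\om$ and let $\lambda$ be a cardinal with
$\cf(\lambda)>\om_n$. Then there is a cofinality preserving extension in
which RP holds, $2^\om=\om_n$, $2^{\om_1}=\lambda$, and $\bb=\om_1$.
\end{theorem}

A function $U:I\times I\to I$ is {\em universal} iff for every
$f:I\times I\to I$ there are $g,h:I\to I$ with $f(i,j)=U(g(i),h(j))$ for all
$i,j$. Larson, Miller, Stepr\=ans and Weiss \cite{lmsw} showed that RP is
equivalent to the existence of a Borel universal function on $2^\om$. So
such a function is also consistent with $2^\om<2^{\om_1}$.

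We cannot treat the sets one at a time, since each step would add a real and
there are more than $\cc$ subsets of $\om_1$. The way around this comes from
Miller \cite{rel}. He uses a forcing made of finite sets of sentences to make
a given set Borel relative to the ground model reals. To solve a problem of
Mauldin he applies it to a single universal set, which takes care of all
cross sections at once. We apply it to a universal function, and take the
values of that function to be forcing names. The generic filter is itself
relatively Borel, so names can be evaluated in a Borel way. Hence one step
takes care of the new sets as well as the old ones.

\bigskip
Fix $3\leq\alpha<\om_1$. Choose a set $T$ of nonempty finite sequences from
$\om$ and ranks $1\leq\rho(t)<\alpha$ for $t\in T$ as follows. Start with all
sequences $\la l\ra$. For even $l$ let $\rho(\la l\ra)=2$, and as $l$ runs
over the odd numbers let $\rho(\la l\ra)$ run over $[2,\alpha)$. Nodes of
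rank $1$ are {\em terminal}. Any other node $t$ has the successors $t\cat m$
for $m<\om$. If $\rho(t)=\xi+1$, they all have rank $\xi$. If $\rho(t)$ is a
limit, their ranks are at least $2$ and increase strictly to $\rho(t)$.

\bigskip\noindent Define. For $A\sq 2^\om$ a condition in $\poset(A,\alpha)$
is a finite set of sentences of two types:
\begin{enumerate}
\item ``$x\in W_t$'' where $x\in 2^\om$ and $t\in T$, with the restriction
that $x\in A$ if $t=\la l\ra$ and $l$ is even;
\item ``$[s]\cap W_t=\emptyset$'' where $s\in 2^{<\om}$ and $t$ is terminal.
\end{enumerate}
It must not include either of these contradictory pairs:
\begin{itemize}
\item ``$x\in W_t$'' and ``$x\in W_{t\cat m}$'';
\item ``$x\in W_t$'' and ``$[x\res k]\cap W_t=\emptyset$''.
\end{itemize}
Larger sets are stronger, so two conditions are compatible iff their union
includes no contradictory pair.

The part above the even nodes is the forcing $\poset(A)$ of \cite{rel}. The
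part above the odd nodes is a form of the $\alpha$-forcing of \cite{borhier}.
It is needed only for Theorem \ref{limit}.

For $G$ generic over $V$, say that a sentence is in $G$ iff it belongs to a
member of $G$. For terminal $t$ let $W_t^G$ be the complement of the union of
those $[s]$ for which ``$[s]\cap W_t=\emptyset$'' is in $G$. For other $t$ let
$$W_t^G=2^\om\setminus\bigcup_{m<\om}W^G_{t\cat m}.$$
Then $W^G_t$ is $\Pg{\rho(t)}$.

\begin{lemma}\label{truth}
Let $x\in V\cap 2^\om$. Then $x\in W_t^G$ iff ``$x\in W_t$'' is in $G$.
Moreover $x\in A$ iff $x\in W^G_{\la l\ra}$ for some even $l$.
\end{lemma}
\proof
Suppose ``$x\in W_t$'' is not in $p$. If $t$ is terminal, we may add
``$[x\res k]\cap W_t=\emptyset$'' to $p$ for large $k$. Otherwise we may add
``$x\in W_{t\cat m}$'' for any $m$ such that $p$ mentions no node extending
$t\cat m$. So ``$x\in W_t$'' is in $G$ iff no sentence of these forms is in
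$G$. The first assertion follows by induction on $\rho(t)$. For the second,
if $x\in A$ we may add ``$x\in W_{\la l\ra}$'' for a large even $l$, and if
$x\notin A$ no such sentence is allowed.
\qed

\begin{lemma}\label{ccc}
$\poset(A,\alpha)$ is ccc and changes neither $2^\om$ nor $2^{\om_1}$.
\end{lemma}
\proof
By the $\Delta$-system lemma, among uncountably many conditions there are two
which have the same sentences of type (2) and say the same things about each
point that both mention. Their union is a condition. The rest follows by
counting names, since the poset has size $\cc$.
\qed

The next lemma is the main step.

\begin{lemma}\label{onestep}
Suppose there is a universal function on $2^\om$. Then there is $A\sq 2^\om$
such that $\poset(A,\alpha)$ forces every subset of the plane to be
$\Sg{2+\alpha}$ over rectangles.
\end{lemma}
\proof
Let $U$ be universal. Identify $2^\om\times 2^\om$ with $2^\om$ by
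interleaving and put
$$A=\{0^k\cat\la 1,U(z)(k)\ra\cat z\;:\; z\in 2^\om\times 2^\om,\; k<\om\}.$$
Work in $V[G]$ and let $R=V\cap 2^\om$. By Lemma \ref{truth}, for $k<\om$ and
$i<2$ the set $\{z\in R\times R: U(z)(k)=i\}$ is relatively $\Sg3$ in
$R\times R$. So the preimage under $U$ of an open set is relatively $\Sg3$.
By induction on $\beta$, the preimage of any $\Sg\beta$ set of $V[G]$ is
relatively $\Sg{2+\beta}$.

Next we code countable sets of conditions by reals. A {\em shape} is a finite
set of sentences of types (1) and (2) in which variables $v_1,v_2,\ldots$
stand in place of points. There are countably many shapes, and we fix an
enumeration of them in $V$. Split each $w\in 2^\om$ into reals
$(w)_0,(w)_1,\ldots$ and regard $(w)_0$ as a set of shapes. Then $w$
{\em codes} the family obtained by substituting $(w)_j$ for $v_j$ in these
shapes. In $V$ every countable set of conditions has a code.

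Let $D$ be the set of all $w\in 2^\om$ for which some shape in $(w)_0$
satisfies:
\begin{itemize}
\item each of its sentences of type (2) is in $G$, and
\item $(w)_j\in W^G_t$ for each of its sentences ``$v_j\in W_t$''.
\end{itemize}
For a fixed shape this is a $\Pg\beta$ property of $w$ for some
$\beta<\alpha$. Hence $D$ is $\Sg\alpha$, and there is a $\Sg{2+\alpha}$ set
$B$ with $U^{-1}(D)=B\cap (R\times R)$. A condition belongs to $G$ iff all
its sentences are in $G$. So by Lemma \ref{truth}, if $w\in R$ codes a set
$\Sigma$ of conditions, then
$$w\in D \mbox{ iff } \Sigma\cap G\neq\emptyset.$$

Now let $E\sq R\times R$ be any set in $V[G]$ and let $\dot E$ name it. In
$V$ choose for each pair $(a,b)$ an antichain which is maximal among the
conditions forcing $(a,b)\in\dot E$. It is countable, so it has a code
$f(a,b)$. Still in $V$, choose $g,h$ with $f(a,b)=U(g(a),h(b))$. Then
$$(a,b)\in E \;\mbox{ iff }\; f(a,b)\in D \;\mbox{ iff }\; (g(a),h(b))\in B.$$
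Since $|R|=\cc$ in $V[G]$, this proves the lemma.
\qed

The compactness argument of \cite{rel}, Lemmas 4--6, carries over to our
poset.

\bigskip\noindent Define. For $Y\sq 2^\om$ let $\poset_Y$ be the set of
conditions mentioning no point outside $Y$. A name $\dot y$ for an element of
$\om^\om$ is {\em supported by} $Y$ iff each $\dot y(k)$ is decided by a
maximal antichain of $\poset(A,\alpha)$ contained in $\poset_Y$. By the ccc,
every such name is supported by a countable set.

\begin{lemma}\label{unbdd}
Every unbounded subset of $\om^\om$ remains unbounded after forcing with
$\poset(A,\alpha)$.
\end{lemma}
\proof
Let $\dot y$ be supported by a countable set $Y$. A {\em template} $\tau$
consists of $p\in\poset_Y$, strings $s_i$, and terminal nodes $t_i$ for $i<N$,
such that
$$p(\vec x)=p\cup\{\mbox{``$x_i\in W_{t_i}$''}: i<N\}$$
is a condition for all $\vec x\in\prod_{i<N}[s_i]$. For any condition $q$,
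the set of $\vec x$ for which $p(\vec x)$ is compatible with $q$ is open. This
is because $q$ can only require $x_i$ to avoid finitely many points and
finitely many clopen sets. So the antichain deciding $\dot y(k)$ gives an
open cover of $\prod_{i<N}[s_i]$. From a finite subcover we get a number
$g_\tau(k)$ such that every $p(\vec x)$ is compatible with some
$q\in\poset_Y$ forcing $\dot y(k)\leq g_\tau(k)$. There are countably many
templates, so some $g$ eventually dominates every $g_\tau$.

Suppose $f\in V$ and $p_0\forces\forall k>k_0\; f(k)\leq\dot y(k)$. Delete
from $p_0$ the sentences ``$x\in W_t$'' with $x\notin Y$ and $t$ not terminal.
What remains is $p(\vec x)$ for some template $\tau$ and some $\vec x$. The
deleted sentences contradict nothing in $\poset_Y$. Hence
$f(k)\leq g_\tau(k)$ for all $k>k_0$, and so $f\leq^* g$.
\qed

It remains to get a universal function, with no definability requirement,
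in a model where $2^\om<2^{\om_1}$. If $\kappa^{<\kappa}=\kappa$, then there
is a universal function on $\kappa$: label $i$ by
$f\res (i+1)\times(i+1)$, and read $f(i,j)$ from the larger of the two labels.
We start from this and raise the powers of the smaller cardinals one by one.

Let $\kappa=\om_n$ and $\lambda$ be as in Theorem \ref{main}. For
$1\leq m\leq n$ let $(*_m)$ be the conjunction of the following:
\begin{itemize}
\item[(a)] $2^{\om_i}=\om_{i+1}$ for all $i<m$, and $2^\kappa=\lambda$;
\item[(b)] there are sets $S_\delta\in[\kappa]^\kappa$ for $\delta<\lambda$
whose pairwise intersections have size less than $\om_m$;
\item[(c)] there is a universal function on $\kappa$.
\end{itemize}

In the next proof the first forcing is Baumgartner's \cite{baum}. The second
is a version of Shelah's construction of universal graphs \cite{shelah}; see
also Mekler \cite{mekler}. We give all details, since we need functions with
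$\kappa$ values.

\begin{lemma}\label{down}
Suppose $1\leq m<n$ and $(*_{m+1})$ holds. Then $(*_m)$ holds in a cofinality
preserving extension.
\end{lemma}
\proof
Put $\nu=\om_m$. Then $\nu^{<\nu}=\nu$, $\kappa^\nu=\kappa$, and
$\lambda^\kappa=\lambda$. We force twice. Both posets have size $\lambda$,
are closed under descending sequences of length less than $\nu$, and are
$\nu^+$-cc. So cofinalities are preserved and (a) of $(*_m)$ holds after each
of them.

The first poset thins out the sets $S_\delta$. A condition is a function $p$
defined on fewer than $\nu$ ordinals $\delta<\lambda$, with
$p(\delta)\in[S_\delta]^{<\nu}$. Put $q\leq p$ iff
$q(\delta)\supseteq p(\delta)$ for $\delta$ in the domain of $p$, and
$q(\gamma)\cap q(\delta)=p(\gamma)\cap p(\delta)$ for distinct $\gamma,\delta$
in the domain of $p$.

Given $\nu^+$ conditions, we may assume that their domains form a
$\Delta$-system with root $\Gamma$ and that the unions of their ranges form
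one with root $L$. Since $|S_\gamma\cap S_\delta|\leq\nu$, two of the
conditions have the same sets $p(\delta)\cap L$ for $\delta\in\Gamma$ and the
same sets $p(\gamma)\cap p(\delta)$ for distinct $\gamma,\delta\in\Gamma$.
Their coordinatewise union extends both. By density the generic subset of
$S_\delta$ is unbounded in $\kappa$. Passing to these subsets, we have from
now on $|S_\gamma\cap S_\delta|<\nu$ for $\gamma\neq\delta$. This is (b).

For the second forcing we define posets $\qq_\gamma$ for $\gamma\leq\lambda$
by recursion. Suppose $\qq_\delta$ has been defined and is $\nu^+$-cc. Its
conditions will be sets of fewer than $\nu$ sentences, each sentence having a
{\em level} below $\kappa$. Bookkeeping hands us a $\qq_\delta$-name
$\dot f_\delta$ for a function from $\{(i,j):i<j<\kappa\}$ to $\nu$. For
$i<j$ fix a maximal antichain $\Sigma^\delta_{ij}$ deciding
$\dot f_\delta(i,j)$. Choose an increasing map $e_\delta:\kappa\to S_\delta$
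such that
\begin{quote}
$e_\delta(j)$ is greater than the level of every sentence of every member of
$\Sigma^\delta_{ij}$, for all $i<j$.
\end{quote}
This is possible as $\kappa>\nu$ is regular. Let $C_\delta$ be the range of
$e_\delta$.

The sentences used in $\qq_\gamma$ are:
\begin{itemize}
\item ``$H_\delta(\mu)=\xi$'' where $\delta<\gamma$, $\mu\in C_\delta$, and
$\xi<\nu$. This has {\em stage} $\delta$ and level $\mu$.
\item ``$F(\mu,\xi,\sigma,\eta)=\zeta$'' where $\mu<\sigma<\kappa$ and
$\xi,\eta,\zeta<\nu$. This has level $\sigma$ and no stage.
\end{itemize}
A set $P$ of sentences is {\em consistent} iff it gives no term two values. A
{\em demand} of $P$ is a pair of its sentences
$$\mbox{``$H_\delta(\mu)=\xi$'',\quad ``$H_\delta(\sigma)=\eta$''\quad with }
\mu=e_\delta(i)<\sigma=e_\delta(j).$$
The {\em cell} of this demand is $(\mu,\xi,\sigma,\eta)$. The demand is
{\em met} iff there are $r\in\Sigma^\delta_{ij}$ and $\zeta$ such that
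$r\sq P$, $r\forces\dot f_\delta(i,j)=\zeta$, and
``$F(\mu,\xi,\sigma,\eta)=\zeta$'' is in $P$. It is {\em free} iff $P$ gives
$F$ no value at its cell and no other demand of $P$ has the same cell. Let
$\qq_\gamma$ consist of the consistent sets of fewer than $\nu$ sentences all
of whose demands are met, ordered by reverse inclusion.

The union of a chain of fewer than $\nu$ conditions is a condition. Deleting
from $p\in\qq_\gamma$ the sentences of stage $\geq\delta$ leaves a condition
of $\qq_\delta$, and if $q\in\qq_\delta$ extends that condition, then
$p\cup q\in\qq_\gamma$. So $\qq_\delta$ is a complete suborder of
$\qq_\gamma$.

Say that a condition is {\em below} $\sigma$ iff all its sentences have level
less than $\sigma$. By the choice of the maps $e_\delta$, deleting from a
condition all sentences of level $\geq\sigma$ leaves a condition. Therefore:
\begin{quote}
$(\dagger)$ If $i<j$, then every condition below $e_\delta(j)$ has an
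extension below $e_\delta(j)$ which includes a member of
$\Sigma^\delta_{ij}$.
\end{quote}
Indeed, take any extension which includes such a member and cut it off at
$e_\delta(j)$.

\bigskip\noindent{\bf Claim}. Let $P$ be a consistent set of fewer than $\nu$
sentences of $\qq_\gamma$, each of whose demands is met or free. Then $P$ is
contained in a condition.
\proof
Let $\Gamma_P$ be the set of stages occurring in $P$. Let $L_P$ consist of
the ordinals occurring in $P$ in the positions $\mu$ and $\sigma$, together
with all members of $C_\delta\cap C_{\delta'}$ for distinct
$\delta,\delta'\in\Gamma_P$. Then $|L_P|<\nu$. Whenever $\delta\in\Gamma_P$,
$\mu\in L_P\cap C_\delta$, and $H_\delta(\mu)$ has no value, give it one,
using pairwise distinct ordinals which do not occur in $P$. The new demands
are free, the old free demands stay free, and $\Gamma_P,L_P$ do not change.
So we may assume that $P$ gives values to all these terms.

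We build a chain of conditions by recursion along $L_P$, taking unions at
limits and at the end. On reaching $\sigma\in L_P$ we have a condition $q$
below $\sigma$ containing all sentences of $P$ of level less than $\sigma$.
Using $(\dagger)$ in $\om$ rounds, extend $q$ below $\sigma$ so that the
following holds: if $\delta\in\Gamma_P$, $\sigma=e_\delta(j)$, and $q$ gives
a value to $H_\delta(e_\delta(i))$, then $q$ includes a member of
$\Sigma^\delta_{ij}$.

Now add to $q$ the sentences of $P$ of level $\sigma$. The result is
consistent. Consider one of its demands which is not met. It has a stage
$\delta\in\Gamma_P$ and levels $\mu<\sigma$. If $\mu\in L_P$, then it is a
demand of $P$, as is any other demand with the same cell. It is free in $P$,
so it is still free. If $\mu\notin L_P$, then $P$ does not mention its cell,
and $\delta$ is the only member of $\Gamma_P$ with $\mu\in C_\delta$. So
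again it is free. We can therefore meet all these demands simultaneously by
adding the appropriate values of $F$. This gives a condition below $\sigma+1$,
and proves the Claim.

\bigskip
We check that $\qq_\gamma$ is $\nu^+$-cc, so that the recursion continues.
Given $\nu^+$ conditions, we may assume that the sets $\Gamma_p$ and $L_p$
form $\Delta$-systems with roots $\Gamma$ and $L$. Since $\nu^{<\nu}=\nu$, two
of them, say $p$ and $q$, contain the same sentences among those whose stage
(if any) is in $\Gamma$ and whose ordinals $\mu,\sigma$ are in $L$. Then
$p\cup q$ is consistent.

A demand of $p\cup q$ which belongs to neither $p$ nor $q$ has its stage
$\delta$ in $\Gamma$, one level in $L_p\setminus L$, and the other in
$L_q\setminus L$. So neither condition mentions its cell. A second demand
with that cell would have a stage $\delta'\neq\delta$ in $\Gamma$, and then
both levels would lie in $C_\delta\cap C_{\delta'}\sq L$. Hence the demand is
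free, and by the Claim $p$ and $q$ are compatible.

Since $\cf(\lambda)>\kappa$ and $\lambda^\kappa=\lambda$, we can arrange the
bookkeeping so that every function from $\{(i,j):i<j<\kappa\}$ to $\nu$ in
the $\qq_\lambda$-extension is some $f_\delta$. The generic function
$H_\delta$ is defined on all of $C_\delta$: give a missing term an unused
value and apply the Claim. Writing
$u_\delta(i)=(e_\delta(i),H_\delta(e_\delta(i)))$ we have
$$f_\delta(i,j)=F(u_\delta(i),u_\delta(j))\quad\mbox{ for } i<j<\kappa.$$
Given $f:\kappa\times\kappa\to\nu$, choose $\delta$ so that $f_\delta(i,j)$
codes the pair $(f(i,j),f(j,i))$, and label $i$ by $(u_\delta(i),f(i,i))$.
Then $f(i,j)$ is obtained from the labels of $i$ and $j$ by a rule which does
not depend on $f$. There are $\kappa$ possible labels. So there is
$F':\kappa\times\kappa\to\nu$ such that every $f:\kappa\times\kappa\to\nu$
has the form $F'(g'(i),h'(j))$.

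Finally we verify (c). In the model where $(*_{m+1})$ held, let $U$ be
universal on $\kappa$ and let $\la d_\xi:\xi<\kappa\ra$ list all maps from
$\nu$ to $\kappa$. Let $f:\kappa\times\kappa\to\kappa$ be in the extension.
By the $\nu^+$-cc there is $f_0:\kappa\times\kappa\to\kappa$ in the original
model such that $f(i,j)$ always lies in the range of $d_{f_0(i,j)}$. Represent
$f_0$ by $U$, and the position of $f(i,j)$ in $d_{f_0(i,j)}$ by $F'$. This
gives
$$f(i,j)=d_{U(g(i),h(j))}\big(F'(g'(i),h'(j))\big).$$
So after identifying $\kappa\times\kappa$ with $\kappa$, the function
$((a,a'),(b,b'))\mapsto d_{U(a,b)}(F'(a',b'))$ is universal.
\qed

We can now finish the proof of Theorem \ref{main}. Over the model of GCH add
$\lambda$ Cohen subsets of $\kappa$, using conditions of size less than
$\kappa$. Then $\kappa^{<\kappa}=\kappa$ and $2^\kappa=\lambda$. So $(*_n)$
holds, with the branches of the tree $2^{<\kappa}$ giving (b). After $n-1$
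applications of Lemma \ref{down} we have $(*_1)$. In this model CH holds, so
$\kappa^\om=\kappa$. The sets formed by the first $\om_1$ elements of the
$S_\delta$ are distinct. Hence
$\lambda\leq\kappa^{\om_1}=\kappa\cdot 2^{\om_1}$, and so
$2^{\om_1}=\lambda$.

Next add $\kappa$ Cohen reals. Now $2^\om=\kappa$, $2^{\om_1}=\lambda$, and
$\bb=\om_1$. There is still a universal function on $\kappa$. To see this let
$U$ be the old one, and let $\la\tau_\xi:\xi<\kappa\ra$ list the names for
ordinals below $\kappa$ which are given by countable antichains. Every new
function from $\kappa\times\kappa$ to $\kappa$ has the form
$(i,j)\mapsto\tau_{f(i,j)}^G$ for an old $f$. So
$(a,b)\mapsto\tau^G_{U(a,b)}$ is universal.

Last, force with $\poset(A,3)$ for the set $A$ of Lemma \ref{onestep}. Then
RP holds. By Lemmas \ref{ccc} and \ref{unbdd} the values of $2^\om$,
$2^{\om_1}$, and $\bb$ are unchanged.
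\qed

\bigskip
The hypothesis on $\lambda$ cannot be weakened. This is essentially
Rothberger's result \cite{roth}, and we include the short argument.

\begin{prop}
If RP holds and $2^{\om_1}>\cc$, then $\cf(2^{\om_1})>\cc$.
\end{prop}
\proof
Any $\cc$ subsets of $\om_1$ are the cross sections of one subset of
$\om_1\times\cc$. So by RP they lie in a countably generated $\sigma$-algebra
on $\om_1$. There are at most $\lambda=2^{\om_1}$ such algebras, each of size
at most $\cc$. Divide them into $\cf(\lambda)$ groups of size less than
$\lambda$, and for each group choose a subset of $\om_1$ belonging to no
algebra of that group. No single algebra contains all the chosen sets, so
$\cf(\lambda)>\cc$.
\qed

Martin's Axiom gives RP with $2^{\om_1}=\cc$. So for $\om_2\leq\cc<\aleph_\om$
the values of $2^{\om_1}$ which are consistent with RP are now completely
determined. We do not know whether Theorem \ref{main} holds with an arbitrary
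regular cardinal above $\aleph_\om$ in place of $\om_n$.

\bigskip
Remark. In our model every subset of the plane is $\Sg5$ over rectangles. If
we do not ask for $\bb=\om_1$, this can be lowered to $\Sg2$. In Lemma
\ref{onestep} force instead with pairs $(\la\psi_k:k<l\ra,Z)$, where each
$\psi_k:2^\om\times2^\om\to 2^k$ is continuous and $Z\sq 2^\om\times 2^\om$
is finite. An extension may enlarge $Z$ and append functions $\psi_k$ which
satisfy $\psi_k(z)=U(z)\res k$ on the old $Z$. This poset is
$\sigma$-centered. The closed sets
$\{z:\forall k\geq l\;\;\psi_k(z)\sq\psi_{k+1}(z)\}$ cover $R\times R$, and
the restriction of $U$ to each of them is continuous. For a fixed first
coordinate, membership of a condition in $G$ is a closed property of the
pairs $(z,U(z))$ for $z\in Z$. So if codes list these pairs, then $D$ is
$\Sg2$ and $U^{-1}(D)$ is relatively $\Sg2$.

\bigskip
\bigskip
We turn to the number of levels. Bing, Bledsoe and Mauldin \cite{bbm} showed
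that under RP some countable level already contains every set, and Miller
\cite{borhier} showed that the least such level can be arbitrarily high. A
set $X\sq 2^\om$ is a {\em $Q_\alpha$-set} iff $\alpha$ is the least ordinal
such that every subset of $X$ is relatively $\Sg\alpha$. Miller asked two
questions about limit levels (see \cite{borhier} and section 7 of
\cite{prob}; compare also section 4 of Ros{\l}anowski and Shelah \cite{cake}).
If every subset of $\om_2\times\om_2$ is at level $\om$ over rectangles, must
some finite level contain them all? Is it impossible for a $Q_\om$-set to
have size $\om_1$? The case $\alpha=\om$ of the next theorem answers both in
the negative.

\begin{theorem}\label{limit}
Suppose $2^\om=2^{\om_1}=\om_2$ and $\om\leq\alpha<\om_1$. Then there is a ccc
extension in which $2^\om=\om_2$ and
\begin{enumerate}
\item $\alpha$ is the least ordinal such that every subset of
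$\om_2\times\om_2$ is $\Sg\alpha$ over rectangles, and
\item there is a $Q_\alpha$-set of size $\om_1$.
\end{enumerate}
\end{theorem}

Since $\cc^{<\cc}=\cc$, there is a universal function on $2^\om$. We force
with the poset $\poset(A,\alpha)$ of Lemma \ref{onestep}. As
$2+\alpha=\alpha$, that lemma gives the upper bound. For the lower bound we
use the rank argument of \cite{borhier}. It applies directly because there is
no iteration.

\bigskip\noindent Define. For $Y\sq 2^\om$ let $|p|_Y$ be the largest
$\rho(t)$ such that $p$ contains ``$x\in W_t$'' for some $x\notin Y$. Put
$|p|_Y=0$ if $p\in\poset_Y$.

\begin{lemma}\label{rank}
Let $\dot y$ be a name for an element of $2^\om$ supported by $Y$, and let $B$
be a $\Sg\beta$ set coded in $V$, where $\beta\geq1$. If
$p\forces\dot y\in B$, then some $q$ compatible with $p$ has $|q|_Y<\beta$
and forces $\dot y\in B$.
\end{lemma}
\proof
We use induction on $\beta$, and we are free to extend $p$. If $\beta=1$,
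extend $p$ so that it forces $s\sq\dot y$ for some $[s]\sq B$ and includes,
for each $k<|s|$, a member of $\poset_Y$ deciding $\dot y(k)$. Let $q$ be the
union of these members.

If $\beta>1$, extend $p$ so that $p\forces\dot y\notin C$, where $C$ is a
$\Sg\xi$ set coded in $V$, $1\leq\xi<\beta$, and the complement of $C$ is
contained in $B$. Suppose that ``$x\in W_t$'' is in $p$ and
$\rho(t\cat m)<\xi<\rho(t)$. Then $\rho(t)$ is a limit. So there are only
finitely many such triples $x,t,m$, and $t\cat m$ is not terminal. For each
such triple add to $p$ a sentence ``$x\in W_{t\cat m\cat j}$'' with $j$
large. The added sentences have rank less than $\xi$, so they create no new
triples.

Obtain $q$ from $p$ by deleting the sentences ``$x\in W_t$'' with $x\notin Y$
and $\rho(t)>\xi$. Then $|q|_Y\leq\xi<\beta$, and it is enough to show that
$q\forces\dot y\notin C$. If not, then by induction there is $r$ compatible
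with $q$ such that $|r|_Y<\xi$ and $r\forces\dot y\in C$. Since $r$ is
incompatible with $p$, it contradicts a deleted sentence ``$x\in W_t$''. Here
$t$ is not terminal and $|r|_Y<\xi$, so $r$ must contain
``$x\in W_{t\cat m}$'' with $\rho(t\cat m)<\xi$. But $q$ contains some
``$x\in W_{t\cat m\cat j}$'', so $r$ is incompatible with $q$, a
contradiction.
\qed

In $V$ fix distinct reals $x_{\xi\eta}$ for $\xi<\om_1$ and $\eta<\om_2$.

\begin{lemma}\label{lower}
Let $1\leq\beta<\alpha$, and let $t=\la l\ra$ with $l$ odd and
$\rho(t)\geq\beta$. In $V[G]$, for every $g:\om_1\to2^\om$ there is
$\eta<\om_2$ such that $\{\xi:x_{\xi\eta}\in W^G_t\}$ is not the preimage
under $g$ of a $\Sg\beta$ set.
\end{lemma}
\proof
Work in $V$. Let $Y_0$ be a set of size $\om_1$ supporting all the names
$\dot g(\xi)$, and choose $\eta$ so that no $x_{\xi\eta}$ is in $Y_0$. Let
$B\sq 2^\om\times 2^\om$ be a standard universal $\Sg\beta$ set. Suppose that
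for some $p$ and $\dot c$
$$p\forces\forall\xi<\om_1\;\big(x_{\xi\eta}\in W_t^G \mbox{ iff }
(\dot c,\dot g(\xi))\in B\big).$$
Add countably many points to $Y_0$ to get a set $Y$ which supports $\dot c$
and has $p\in\poset_Y$. Choose $\xi$ with $x=x_{\xi\eta}\notin Y$.

Adding ``$x\in W_t$'' to $p$ gives a condition which forces
$(\dot c,\dot g(\xi))\in B$. By Lemma \ref{rank} the same statement is forced
by some $q$ compatible with $p$ such that $|q|_Y<\beta\leq\rho(t)$. Thus
``$x\in W_t$'' is not in $p\cup q$, and we may add ``$x\in W_{t\cat m}$'' to
$p\cup q$ for a large $m$. The resulting extension of $p$ forces both
$x\notin W_t^G$ and $(\dot c,\dot g(\xi))\in B$, which is impossible.
\qed

To prove Theorem \ref{limit}, work in $V[G]$. Every subset of
$\om_2\times\om_2$ is $\Sg\alpha$ over rectangles. For $\beta<\alpha$ and $t$
as in Lemma \ref{lower}, the set $\{(\xi,\eta):x_{\xi\eta}\in W_t^G\}$ is not
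$\Sg\beta$ over rectangles. This gives (1).

For (2), recall that $2^{\om_1}=\om_2$ still holds, and list the subsets of
$\om_1$ as $\la E_\eta:\eta<\om_2\ra$. By (1) there are $g,h$ and a
$\Sg\alpha$ set $B$ such that $\xi\in E_\eta$ iff $(g(\xi),h(\eta))\in B$.
The list includes all singletons, so $g$ is one-to-one on $\om_1$. Let
$X=\{g(\xi):\xi<\om_1\}$. Every subset of $X$ is the trace of a cross section
of $B$, and so is relatively $\Sg\alpha$. By Lemma \ref{lower}, for each
$\beta<\alpha$ some subset of $X$ is not relatively $\Sg\beta$. Hence $X$ is
a $Q_\alpha$-set.
\qed

The proof of (1) used only that $\cc\geq\om_2$ and that there is a universal
function on $2^\om$. So by using $\poset(A,\alpha)$ as the last step in
Theorem \ref{main}, we can also make any infinite countable $\alpha$ the
least level there.

\end{document}
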